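\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}

\title{\bf Counting Curves in Elliptic Surfaces by Separating Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the product formula for the family GW invariants of
$E(n)$ in the classes $s+df$, for every $n\geq 1$ and every genus. Each nodal
fiber is unwound into a chain of spheres, and the nodes of the chain are moved
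into separate fibers. The curves can then be listed by solving one linear
$\dbar$-equation on $\PP^1$. They are indexed by partitions and pointed
isogenies, and each of them counts $+1$.
\end{abstract}

\vskip.3in

On a K\"ahler surface with $p_g>0$, the ordinary GW invariants with point
constraints vanish. Lee \cite{L1} obtained nonzero ``family GW invariants'' by
letting the almost complex structure depend on a holomorphic 2-form, and in
\cite{L2} he evaluated them on the elliptic surfaces $E(n)$. The purpose of this
paper is to give a simpler proof of that evaluation.

\begin{theorem}[\cite{L2}]\label{main}
Let $n\geq1$ and $g\geq 0$. Let $s$ and $f$ be the classes of a section and of a
fiber of the standard elliptic surface $E(n)\to\PP^1$, so that $s^2=-n$. Then
\begin{equation}\label{formula}
 \sum_{d\geq0} GW^{\HH}_{s+df,g}(E(n))(pt^g)\,t^d
 \ =\ \big(tG'(t)\big)^g\,\prod_{m\geq1}(1-t^m)^{-12n},
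\end{equation}
where $G(t)=\sum_{m\geq1}\sigma(m)t^m$ and $\sigma(m)$ is the sum of the divisors
of $m$.
\end{theorem}

The cases $n=1,2$ are due to Bryan and Leung \cite{BL}; for $n=2$ and $g=0$ this
is the Yau--Zaslow formula \cite{YZ} for primitive classes. Bryan and Leung
describe all holomorphic maps in the class $s+df$. The difficulty lies in the
multiple covers of nodal fibers, which move in families of excess dimension. To
handle them they pass to the algebraic virtual class, split it into local
factors, match each factor with an obstruction problem on a blow-up of $\PP^2$,
and evaluate that by Cremona transformations. See \cite{D} for a recent account
of this proof, and of Beauville's count \cite{B} of rational curves on K3
surfaces by compactified Jacobians.

Lee's proof for all $n$ extends the argument of Ionel and Parker \cite{IP} for
$E(1)$; see also \cite{LP1,TZ}. It obtains a differential equation by computing a
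descendent invariant twice. That requires a topological recursion relation,
relative invariants, a family version of the symplectic sum formula, and known
invariants of $S^2\times T^2$ and of the fiber classes.

The proof below uses none of these tools, and it takes no previously computed GW
invariant as input. We write down a deformation of the equation that has finitely
many solutions, and we list them. From GW theory we need only Gromov compactness
and three basic properties of the virtual count, stated in Section 1.

Several ingredients are borrowed. From \cite{BL} we take the description of the
maps, the count of covers of smooth fibers, and the idea of lifting to a chain of
spheres that lies in a blown-up rational surface. Deforming such a chain in order
to compute multiple cover contributions is a technique of Bryan, Katz and Leung
\cite{BKL}. Sections of a conic fibration $xy=P(z)$ are enumerated by
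distributing the roots of $P$ in work on holomorphic disks \cite{A,LM,La}. What is
added here is to perform this deformation around the section of $E(n)$, with a
family of complex structures that makes the global counting problem linear.
Partitions then appear directly, in their Frobenius coordinates.

\medskip
Section 1 fixes the background, and Section 2 reduces Theorem~\ref{main} to four
equalities. Section 3 replaces Lee's family by a simpler one. The deformation is
constructed in Section 4 and its sections are found in Section 5. Section 6
compares the moduli spaces, and Section 7 shows that every curve has multiplicity
one.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Family Invariants for Elliptic Surfaces}

This section recalls the definition of the invariants and states the standard
facts that we use. Let $\pi:X=E(n)\to\PP^1$ be a relatively minimal elliptic
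surface with a section $S$ of square $-n$, and let $(\omega,J,h)$ be a K\"ahler
structure. Put $\HH=\{\theta+\bar\theta\mid\theta\in H^{2,0}(X)\}$. Following
\cite{L1}, associate to $\al\in\HH$ the $J$-antilinear endomorphism $K_\al$ and
the almost complex structure $J_\al$ given by
\[
 h(v,K_\al v')=\al(v,v'),\qquad J_\al=(1+JK_\al)^{-1}J\,(1+JK_\al).
\]
We give $\HH$ the complex structure and orientation of $H^{0,2}(X)$, so that
$K_{i\al}=JK_\al$. (The other orientation would change the sign of all the
invariants.)

Consider more generally a 4-manifold $W$ with points $q_1,\dots,q_g$ and a smooth
family $\{I_\al\}_{\al\in\HH}$ of almost complex structures. By a
\emph{solution} we mean a pair $(u,\al)$, where $u:(C,x_1,\dots,x_g)\to W$ is a
stable $I_\al$-holomorphic map of genus $g$ with $u(x_k)=q_k$. Let $\M$ be a
compact open subset of the space of solutions, of virtual dimension zero. The
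Euler class of Li and Tian \cite[Theorem 1.2]{LT} assigns to it a \emph{virtual
count} $\#\M\in\mathbb Q$. The invariant $GW^\HH_{s+df,g}(X)(pt^g)$ is the virtual
count of all solutions in the class $s+df$ for the family $\{J_\al\}$
\cite[\S3]{L1}.

The virtual count is built from finite-dimensional reductions of the equation
near the points of $\M$, so $W$ need not be closed (compare \cite[\S4]{LP2}). The
following properties are part of its construction; see \cite[\S\S1--3]{LT} or
\cite{FO}.

\begin{enumerate}
\item[(V1)] \emph{Locality.} The number $\#\M$ is additive under disjoint union.
It depends only on the equation in an arbitrarily small neighborhood of $\M$ in
the space of pairs (smooth stable map, $\al$).

\item[(V2)] \emph{Homotopy.} Given a smooth path of families, a compact open
subset $\bigcup_{\tau\in[0,1]}\M^\tau$ of the total space of solutions satisfies
$\#\M^0=\#\M^1$.

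\item[(V3)] \emph{Local charts.} Let $(u,\al)$ be a solution without
automorphisms whose domain has $\delta$ nodes. Let $\mathcal D$ be the
linearization of the equation with the nodes kept unsmoothed: $u$, $\al$ and the
complex structure of the domain vary, subject to the point constraints and modulo
reparametrization. Suppose that $\mathcal D$ is complex linear and injective. Take
forms $\nu_1,\dots,\nu_\delta$, supported away from the special points, that give
a basis of its cokernel, and extend them to nearby maps. Then the triples
$(u',\al',\beta)$ near $(u,\al,0)$ with
\begin{equation}\label{thick}
 \dbar_{I_{\al'}}u'=\sum\beta_k\nu_k,\qquad u'(x_k)=q_k
\end{equation}
are parametrized by the node-smoothing parameters $\mu\in\CC^\delta$ near $0$,
continuously in $C^\infty$ away from the nodes. If $\mu\mapsto\beta(\mu)$ has an
isolated zero at $0$, then the virtual count of $(u,\al)$ is its local degree. For
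$\delta=0$ the count is $+1$.
\end{enumerate}

We also need some classical facts about $X$; see \cite{K}, \cite[Chapter V]{BHPV}
and \cite[Chapter I]{FM}.

\begin{enumerate}
\item[(E1)] Every section has square $-n$. If $L$ is the normal bundle of $S$,
then $K_X=\pi^*(K_{\PP^1}\otimes L^{-1})$; hence
$H^{2,0}(X)=H^0(K_{\PP^1}\otimes L^{-1})$ has dimension $n-1$. The group law on
the fibers gives a local biholomorphism $\exp:L\to X$. It takes the zero section
to $S$ and is a covering map over the regular values of $\pi$.

\item[(E2)] Together with its fibration and section, $X$ can be deformed to a
surface whose singular fibers are $12n$ irreducible nodal curves.

\item[(E3)] Near a nodal fiber there is a coordinate $z$ on the base in which the
smooth fibers are $\CC^*/(w\sim zw)$ and $S=\{w=1\}$. For a small disk $\Delta$
about $z=0$, the universal cover of $\pi^{-1}(\Delta)$ is the union of the charts
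$(w/z^m,\,z^{m+1}/w)$, $m\in\mathbb Z$. Its central fiber is an infinite chain of
spheres $\Theta_m$, with coordinate $w/z^m$ on $\Theta_m$, each of which maps
birationally onto the nodal fiber.
\end{enumerate}

The invariants do not change under the deformation in (E2). This is shown in
\cite{L1}; it also follows from (V2), Gromov compactness and Lemma~\ref{vanish}
below, whose proof allows any singular fibers. We therefore assume that $X$ has
$12n$ nodal fibers.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Count --- Outline}

Fix $g$ and $d$, and choose $q_1,\dots,q_g\in X\setminus S$ on distinct smooth
fibers $F_1,\dots,F_g$. Throughout, $b$ runs over the $12n$ critical values of
$\pi$, and $k$ runs over $1,\dots,g$.

In Section 3 we define complex structures $I_\al$ on $X$ for which $\pi$ remains
holomorphic. If $\M_X$ is their space of solutions in the class $s+df$, then
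\begin{equation}\label{A}
 GW^\HH_{s+df,g}(X)(pt^g)=\#\M_X .
\end{equation}
In Section 4 we construct open surfaces $W_\ep\to\PP^1$ with solution spaces
$\M_\ep$. The surface $W_0$ maps locally biholomorphically to $X$, while for
$\ep>0$ the fibers of $W_\ep$ contain no compact rational curves. Section 6 shows
that, for small $\ep>0$,
\begin{equation}\label{B}
 \#\M_X=\#\M_0=\#\M_\ep
\end{equation}
and that $\M_\ep$ is a finite set of cardinality
\begin{equation}\label{C}
 |\M_\ep|=\sum\ \prod_b p(d_b)\ \prod_{k} m_k\,\sigma(m_k).
\end{equation}
Here $p$ is the partition function, and the sum is over all $d_b\geq0$ and
$m_k\geq1$ with $\sum d_b+\sum m_k=d$. Finally, Section 7 shows that
\begin{equation}\label{Dd}
 \#\M_\ep=|\M_\ep| .
\end{equation}
Since $\sum p(m)t^m=\prod(1-t^m)^{-1}$ and $\sum m\sigma(m)t^m=tG'(t)$, the
number \eqref{C} is the coefficient of $t^d$ on the right side of
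\eqref{formula}. Thus \eqref{A}--\eqref{Dd} imply Theorem~\ref{main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Change of the Family}

This section proves \eqref{A}. The new family consists of Kodaira's twists of $X$
by fiberwise translations \cite{K}, and the comparison adapts the integration
argument of \cite[\S2]{L1}.

Each $\al\in\HH$ satisfies $\al(Jv,v')=\al(v,Jv')$ and $\al(v,Jv)=0$. Call a
$J$-antilinear endomorphism $B$ of $TX$ \emph{$\al$-positive} if
\[
 \al(Bv,Jv)\geq0\ \text{ for all $v$, with equality only when } Bv=0 .
\]
This is a convex condition. It makes $1+B$ invertible, because $Bv=-v$ gives
equality and hence $v=0$. So $J_B=(1+B)J(1+B)^{-1}$ is an almost complex
structure.

The endomorphism $B^0_\al=K_\al J$ is $\al$-positive, since
$\al(B^0_\al v,Jv)=|B^0_\al v|^2$. The identity $J(1-B)=(1+B)J$ shows that
$J_{B^0_\al}=J_\al$.

For a second example, fix a small closed disk $D$ of regular values of $\pi$ that
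avoids the points $\pi(q_k)$. Let $\zeta$ be a coordinate on $D$, let $\ell$ be a
linear holomorphic fiber coordinate on $L|_D$, and let $\chi\geq0$ be a nonzero
bump function supported inside $D$. For $\al=\theta+\bar\theta$ we have
$\exp^*\theta=a(\zeta)\,d\ell\wedge d\zeta$ over $D$, with $a$ holomorphic. Set
\[
 \eta_\al=-i\,\chi\,\bar a\ d\bar\zeta\otimes\partial_\ell\ \in\ \Omega^{0,1}(\PP^1,L).
\]
This is complex linear in $\al$. The vertical field $\partial_\ell$ descends to
$\pi^{-1}(D)$, so $\eta_\al$ defines an antilinear endomorphism $B^1_\al$ of $TX$.
It is $\al$-positive, since
$\al(B^1_\al v,Jv)=2\chi\,|a|^2\,|d\zeta(v)|^2$.

\begin{defn}
Put $I_\al=J_{B^1_\al}$.
\end{defn}

Thus $I_\al=J$ outside $\pi^{-1}(D)$. Over $D$, a map $(\zeta,\ell)$ is
$I_\al$-holomorphic exactly when $\dbar\zeta=0$ and $\dbar\ell=\zeta^*\eta_\al$.
In particular $\pi$ is $I_\al$-holomorphic, and for a local section $\ell$ of $L$,
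\begin{equation}\label{section}
 \exp\ell\ \text{ is $I_\al$-holomorphic}\quad\Longleftrightarrow\quad
 \dbar\ell=\eta_\al .
\end{equation}

\begin{lemma}\label{vanish}
Let $B=(1-\tau)B^0_\al+\tau B^1_\al$ with $0\leq\tau\leq1$. If there is a
$J_B$-holomorphic stable map $u$ in the class $s+df$, then $\al=0$.
\end{lemma}

\begin{proof}
Let $j$ be the complex structure of the domain. For a tangent vector $e$ write
$du(e)=(1+B)v$. Then $du(je)=(1+B)Jv$, so
\[
 u^*\al(e,je)=\al(v+Bv,\,Jv-JBv)=2\al(Bv,Jv)\geq0 .
\]
The classes $s$ and $f$ are represented by holomorphic curves, so
$\int u^*\al=0$. By positivity, $(1-\tau)B^0_\al v=0$ and $\tau B^1_\al v=0$
everywhere. Hence $du(e)=v$ and $du(je)=Jv$, that is, $u$ is $J$-holomorphic. As
$\pi\circ u$ has degree one, some component of $u$ is a section. If $\al\neq0$,
take $v\neq0$ tangent to this section over a point where $\chi a\neq0$. Then both
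$B^0_\al v$ and $B^1_\al v$ are nonzero, a contradiction.
\end{proof}

For every $\tau$, then, the solutions in the class $s+df$ are the same: they are
the pairs $(u,0)$ with $u$ a $J$-holomorphic stable map through the $q_k$. This
space is compact by Gromov compactness, and (V2) gives \eqref{A}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deformation of the Nodal Fibers}

In this section we construct the surfaces $W_\ep$, starting with the local model.
Fix an integer $N>d$ and a small disk $\Delta=\{|z|<r\}$, and let
$0\leq\ep<r/(4N)$.

\begin{defn}
Start with $\Delta\times\PP^1$, with coordinates $(z,w)$. For $m=1,\dots,N$ in
turn, blow up the point over $z=m\ep$ on the proper transform of $\{w=0\}$ and the
point over $z=-m\ep$ on the proper transform of $\{w=\infty\}$. Denote the total
transforms of the two exceptional curves by $e_m$ and $e_{-m}$. Let
$Y_\ep\to\Delta$ be the complement of the final proper transforms of $\{w=0\}$ and
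$\{w=\infty\}$.
\end{defn}

The centers move smoothly with $\ep$, so the $Y_\ep$ form a smooth family, and
each $e_{\pm m}$ is cut out by a divisor in the total space. The functions
\[
 w_+=w^{-1}\prod_{m=1}^N(z-m\ep),\qquad w_-=w\prod_{m=1}^N(z+m\ep)
\]
are holomorphic on $Y_\ep$, and $1/w_\pm$ are normal coordinates along the two
deleted curves. Hence $(\ep,z,w_+,w_-)$ is a proper map on the total space.

For $\ep=0$ the blow-ups produce the charts $(w/z^m,z^{m+1}/w)$ with
$-N\leq m<N$. So $Y_0$ is an open subset of the universal cover in (E3), and its
compact curves are the $\Theta_m$ with $|m|<N$. For $\ep>0$ the centers lie in
distinct fibers, and
\begin{equation}\label{conic}
 Y_\ep=\Big\{\,w_+w_-=\prod_{m=1}^N(z-m\ep)(z+m\ep)\,\Big\}\subset\Delta\times\CC^2 .
\end{equation}
This surface has no compact curves. A holomorphic section of it is a meromorphic
function $w$ for which $w_+$ and $w_-$ are holomorphic. The sections are therefore
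\begin{equation}\label{local}
 w=R\,e^{\phi},\qquad
 R=\frac{\prod_{m\in P}(z-m\ep)}{\prod_{m\in Q}(z+m\ep)},
\end{equation}
with $P,Q\subset\{1,\dots,N\}$ and $\phi$ holomorphic on $\Delta$. Such a section
meets $e_m$ for $m\in P$ and $e_{-m}$ for $m\in Q$, once each and transversally,
and misses the others. Every section of $Y_0$ also has the form $Re^\phi$, with
$R$ a power of $z$.

\medskip
We now glue in these models. Around each critical value $b$ take a disk
$\Delta_b=\{|z|<r\}$ as in (E3), and trivialize $L$ over it so that $\exp$ is
$w=e^\ell$. Around each $\pi(q_k)$ take a disk $D_k$ and a holomorphic section
$T_k$ of $\pi$, defined near $\overline{D}_k$ and disjoint from $S$. Choose the
disks $D,\Delta_b,D_k$ to have disjoint closures. Let $U$ be a neighborhood of $S$
that misses the $T_k$ and is the injective image under $\exp$ of a thin open disk
bundle.

\begin{defn}
Remove from $U\cup\bigcup_k\pi^{-1}(D_k)$ the part lying over the disks
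$\{|z|\leq r/2\}\subset\Delta_b$. For each $b$, attach a copy of $Y_\ep$ by
$w=e^\ell$ over the annulus $r/2<|z|<r$. Call the result $\pi:W_\ep\to\PP^1$.
\end{defn}

So $W_\ep$ equals $Y_\ep$ over each $\Delta_b$, equals $X$ over each $D_k$, and
equals $U$ over the rest of $\PP^1$. It contains the points $q_k$ and inherits the
family $I_\al$. By (E3) there is a local biholomorphism $\varpi:W_0\to X$ that
respects $\pi$ and the $I_\al$. We write $S$ also for the section $\ell=0$, $w=1$
of $W_0$.

To record the degree in the fiber direction we use the closed
$\mathbb Q$-divisor
\[
 T=\sum_k T_k+\sum_b\sum_{m=1}^N\big(m-\tfrac12\big)(e_m+e_{-m})
\]
of $W_\ep$. Intersection numbers of compact curves with $T$ are constant in
continuous families, also as $\ep$ varies. In the blow-up at $\ep=0$ we have
$e_m\cdot e_{m'}=-\delta_{mm'}$ and
\[
 \Theta_0=\text{fiber}-e_1-e_{-1},\qquad
 \Theta_{\pm m}=e_{\pm m}-e_{\pm(m+1)}\quad(1\leq m<N).
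\]
It follows that
\begin{equation}\label{degree}
 S\cdot T=0,\qquad F_k\cdot T=1,\qquad \Theta_m\cdot T=1\quad(|m|<N).
\end{equation}

\begin{defn}
Let $\M_\ep$ be the space of solutions $(u,\al)$ in $W_\ep$ with
$\deg(\pi\circ u)=1$ and $u\cdot T=d$.
\end{defn}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sections and Partitions}

This section finds all pairs $(\gamma,\al)$ in which $\gamma$ is an
$I_\al$-holomorphic section of $W_\ep$. We refer to these pairs simply as
\emph{sections}. They are governed by one linear operator.

\begin{lemma}\label{linear}
The operator
$C^\infty(\PP^1,L)\oplus\HH\to\Omega^{0,1}(\PP^1,L)$,
$(\xi,\al)\mapsto\dbar\xi-\eta_\al$, is an isomorphism.
\end{lemma}

\begin{proof}
Its complex index is $(1-n)+(n-1)=0$. Suppose that $\dbar\xi=\eta_\al$ with
$\al=\theta+\bar\theta$. Pair this equation with
$\theta\in H^0(K_{\PP^1}\otimes L^{-1})$ and integrate. Stokes' theorem gives
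$\int\chi|a|^2\,d\zeta\wedge d\bar\zeta=0$, so $\al=0$. Then $\xi=0$ because
$\deg L<0$.
\end{proof}

\begin{prop}\label{sections}
The only section of $W_0$ is $(S,0)$. For small $\ep>0$ the following hold.
\begin{enumerate}
\item[(a)] The sections of $W_\ep$ form finitely many families, each continuous in
$\ep$. As $\ep\to0$, the parameter $\al$ tends to $0$, the section $\gamma$ tends
to $S$ uniformly outside the disks $\Delta_b$, and its image stays in a compact
subset of $\bigcup_{\ep\geq0}W_\ep$.
\item[(b)] For every section, $\gamma\cdot T$ is a nonnegative integer. If
$0\leq d'\leq d$, the sections with $\gamma\cdot T=d'$ correspond bijectively to
$12n$-tuples of partitions of total size $d'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(\gamma,\al)$ be a section of $W_\ep$, where $\ep\geq 0$. Near the complement
of the open disks $\Delta_b$ and $D_k$ it lies in $U$. There $\gamma=\exp\ell$,
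with $\dbar\ell=\eta_\al$ by \eqref{section}. Since $\exp$ is a covering over
$D_k$, the lift $\ell$ extends holomorphically across $D_k$.

Over $\Delta_b$ write $\gamma$ as $w=R_be^{\phi_b}$. Near the boundary circle
$w=e^\ell$, so $R_b$ has winding number zero there. For $\ep=0$ this means that
$R_b=1$, and we put $\log R_b=0$. For $\ep>0$ it means that the sets in
\eqref{local} satisfy $|P_b|=|Q_b|$, and we put
\[
 \log R_b=\sum_{m\in P_b}\log\Big(1-\frac{m\ep}{z}\Big)
         -\sum_{m\in Q_b}\log\Big(1+\frac{m\ep}{z}\Big),\qquad |z|>N\ep .
\]
Adding a multiple of $2\pi i$ to $\phi_b$, we have $\ell=\phi_b+\log R_b$ near the
boundary. Fix a cutoff function $\rho_b$, supported in $\Delta_b$ and equal to $1$
on $|z|\leq r/2$, and define a smooth section $\xi$ of $L$ by
\begin{equation}\label{xi}
 \xi=\ell\ \text{ outside }\textstyle\bigcup\Delta_b,\qquad
 \xi=\phi_b+(1-\rho_b)\log R_b\ \text{ on }\Delta_b .
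\end{equation}
It satisfies
\begin{equation}\label{cousin}
 \dbar\xi-\eta_\al=-\sum_b\log R_b\ \dbar\rho_b .
\end{equation}
By Lemma~\ref{linear}, the functions $R_b$ determine $(\xi,\al)$, and hence
$(\gamma,\al)$. For $\ep=0$ we get $(\xi,\al)=(0,0)$, which is the first
assertion.

Conversely, let $\ep>0$, and take any of the finitely many tuples $(P_b,Q_b)$ with
$|P_b|=|Q_b|$. The right side of \eqref{cousin} is continuous in $\ep$ and is
$O(\ep)$ in $C^1$, so the same is true of the solution $(\xi,\al)$. Define $\ell$
and $\phi_b$ by \eqref{xi}. Then $\phi_b$ is holomorphic, and on $r/2<|z|<r$ we
have $R_be^{\phi_b}=e^{\xi+\rho_b\log R_b}$, with exponent $O(\ep)$. So for small
$\ep$ the pieces $\exp\ell$ and $R_be^{\phi_b}$ fit together into a section of
$W_\ep$. Along this section the functions $w_\pm$ are bounded uniformly in $\ep$.
This proves (a).

For small $\ep$ these sections miss the $T_k$, so
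\[
 \gamma\cdot T=\sum_b\Big(\sum_{m\in P_b}\big(m-\tfrac12\big)
                         +\sum_{m\in Q_b}\big(m-\tfrac12\big)\Big).
\]
Now cut a Young diagram along its main diagonal. The parts of the rows on one side
have distinct areas $m-\frac12$, $m\in P$, and the parts of the columns on the
other side have distinct areas $m-\frac12$, $m\in Q$. This is Frobenius' bijection
between partitions and pairs $(P,Q)$ of finite sets of positive integers with
$|P|=|Q|$. A partition of size at most $d$ has $P,Q\subset\{1,\dots,N\}$, and (b)
follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Moduli Spaces}

In this section we prove \eqref{B} and \eqref{C}. As in \cite{BL}, the point
constraints use up all of the genus.

\begin{lemma}\label{domain}
Let $(u,\al)$ belong to $\M_X$, or to $\M_\ep$ with $\ep\geq0$ small. Then the dual
graph of the domain $C$ is a tree. One component $C_0$ maps isomorphically onto a
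section that misses the $q_k$; for $\M_X$ and $\M_0$ this section is $S$ and
$\al=0$. For each $k$, a smooth component $C_k$ of genus one is an unramified cover
of $F_k$. The remaining components are spheres and map into fibers.
\end{lemma}

\begin{proof}
The map $\pi\circ u$ is holomorphic of degree one. So one component is a section
$\gamma$, and the others map into fibers. In $X$ we have $\al=0$ by
Lemma~\ref{vanish}. All fibers are irreducible, so $[\gamma]=s+cf$ for some $c$,
and $\gamma^2=-n$ gives $c=0$. Then $\gamma\cdot S<0$, so $\gamma=S$. In $W_\ep$
the claims about $\gamma$ follow from Proposition~\ref{sections}.

Since $C$ is connected and $q_k$ lies on $u(C)$ but not on $\gamma$, some component
$C_k$ maps onto $F_k$. Its geometric genus is at least one. But $g$ is the sum of
the geometric genera of the components and the first Betti number of the dual
graph. Hence each $C_k$ has genus one, the other components have genus zero, and
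the graph is a tree.
\end{proof}

\begin{prop}\label{lift}
The space $\M_0$ is compact, and $\#\M_0=\#\M_X$.
\end{prop}

\begin{proof}
By Lemma~\ref{domain} and \eqref{degree}, composition with $\varpi$ maps $\M_0$ to
$\M_X$. Conversely, let $(u,0)\in\M_X$. The part of $C$ over $\Delta_b$ is a disk
with trees of spheres attached, so it is simply connected. It therefore has a
unique lift to the universal cover in (E3) that takes the disk to $\{w=1\}$. The
trees start on $\Theta_0$ and have at most $d<N$ nonconstant components, so the
lift lies in $Y_0$. The rest of $C$ maps into $S\cup\bigcup F_k$. Hence $(u,0)$ has
exactly one preimage in $\M_0$. By uniqueness of the lift, the two have the same
automorphisms.

Because $\varpi$ is a local diffeomorphism, a smooth stable map close to
$\varpi\circ\tilde u$ has a unique lift close to $\tilde u$. So composition with
$\varpi$ is a local isomorphism of the spaces of smooth stable maps near $\M_0$,
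and it respects the equations. In particular $\M_0\to\M_X$ is a bijective local
homeomorphism, and $\M_0$ is compact. A local isomorphism that is injective on a
compact set is injective on a neighborhood of it, so (V1) applies.
\end{proof}

\begin{prop}\label{count}
For small $\ep>0$, every element of $\M_\ep$ has no automorphisms, and its domain
consists of $C_0$ with $C_1,\dots,C_g$ attached at one node each. Moreover
\eqref{C} holds, and $\#\M_\ep=\#\M_0$.
\end{prop}

\begin{proof}
The fibers of $W_\ep$ contain no compact rational curves, so $u$ is constant on the
remaining spheres of Lemma~\ref{domain}. Consider a maximal connected union of
these spheres. It meets $C_0$ at most once. If it maps to $F_k$, it may also meet
$C_k$ once and contain $x_k$. It has no other special points. Since
$q_k\notin\gamma$, it cannot both meet $C_0$ and contain $x_k$. So it has at most
two special points, contrary to stability. Thus $C=C_0\cup C_1\cup\dots\cup C_g$.

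An element of $\M_\ep$ therefore consists of a section $(\gamma,\al)$ and, for each
$k$, the following data: a connected unramified cover of $F_k$ of some degree
$m_k$, with a base point over $\gamma\cap F_k$, and a point $x_k$ over $q_k$. The
only condition is $\gamma\cdot T+\sum m_k=d$. Based covers have no automorphisms.
Those of degree $m_k$ correspond to the $\sigma(m_k)$ subgroups of index $m_k$ in
$\mathbb Z^2$, and there are then $m_k$ choices of $x_k$. With
Proposition~\ref{sections}(b), this gives \eqref{C}.

By Proposition~\ref{sections}(a), these solutions form finitely many continuous
families over an interval $0<\ep\leq\ep_0$. They have $\al\to0$ as $\ep\to 0$, and
their images lie in a compact subset of $\bigcup_{\ep\geq 0}W_\ep$, as do the
images of the maps in $\M_0$. Flow along a lift of $\partial/\partial\ep$ that fixes
the $q_k$. After decreasing $\ep_0$, this identifies a fixed relatively compact open
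set $O\subset W_0$ with an open set in each $W_\ep$ that contains all these images.
For small $\ep$ and $\al$, the resulting complex structures on $O$ are tamed by
$\varpi^*\omega$, and the symplectic area is constant along each family. By Gromov
compactness, every sequence of these solutions with $\ep\to0$ has a subsequence
that converges to a solution in $W_0$. The limit still has degree one over $\PP^1$
and intersection number $d$ with $T$, so it lies in $\M_0$. Hence
$\bigcup_{0\leq\ep\leq\ep_0}\M_\ep$ is compact. It is open in the space of
solutions because it is defined by homological conditions, and (V2) applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multiplicity One}

It remains to prove \eqref{Dd}. For $g=0$ this comes down to Lemma~\ref{linear}.
For $g>0$ we also need the leading term of the obstruction to smoothing the nodes.
Such terms are familiar from the study of genus one invariants (see for example
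\cite{I}); here Stokes' theorem gives it at once.

\begin{prop}
For small $\ep>0$, each $(u,\al)\in\M_\ep$ has virtual count $+1$.
\end{prop}

\begin{proof}
We apply (V3), and first compute $\mathcal D$. The vertical field $\partial_\ell$
extends over the surface \eqref{conic} as
$w_-\partial_{w_-}-w_+\partial_{w_+}$. It vanishes only at the nodes of fibers,
which a section cannot meet. So the normal bundle of $u|_{C_0}$ is $L$. Choose a
coordinate $z$ on $D_k$ centered at $\pi(q_k)$; then $dz$ trivializes the normal
bundle of $u|_{C_k}$.

The map $u$ is an immersion on each component. Hence variations of the complex
structure of the domain account exactly for the tangential $(0,1)$-forms, and
reparametrizations account for the tangential vector fields that vanish at the
special points. At a node the two branches are transverse, so a vector there is the
same as an arbitrary pair of normal vectors. By \eqref{section}, $\mathcal D$
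therefore has the same kernel and cokernel as
\[
 (\xi,\dot\al,\psi_1,\dots,\psi_g)\ \longmapsto\
 (\dbar\xi-\eta_{\dot\al},\ \dbar\psi_1,\dots,\dbar\psi_g),
\]
where $\xi\in C^\infty(\PP^1,L)$, $\dot\al\in\HH$, and $\psi_k$ is a function on
$C_k$ with $\psi_k(x_k)=0$. By Lemma~\ref{linear}, $\mathcal D$ is injective with
cokernel $\bigoplus_kH^{0,1}(C_k)$. It is complex linear, because $I_\al$ is
integrable and $\eta_\al$ is complex linear in $\al$.

Let $y$ be a flat coordinate on the torus $C_k$ centered at the node, so that $dy$
is a global holomorphic form. We make the same choice, continuously, on nearby tori.
A basis of the cokernel is given by
\[
 \nu_k=\kappa(y)\,d\bar y\otimes V_k .
\]
Here $\kappa$ is supported in a small disk of $C_k$ away from the special points,
$\int\kappa\,d\bar y\wedge dy=1$, and $V_k$ is a smooth vector field near $F_k$
with $dz(V_k)=1$. Use $z$ also as the coordinate on $C_0$ at the $k$-th node, and
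smooth that node by $yz=\mu_k$.

Let $(u',\al',\beta)$ be the solution of \eqref{thick} with parameters $\mu$. Fix a
small $c>0$, and let $C'_k$ be the part of the domain that is cut off by the circle
$|z|=c$ and contains the $k$-th handle. On $C'_k$ the function
$\psi=z\circ\pi\circ u'$ satisfies $\dbar\psi=\beta_k\,\kappa\,d\bar y$. If
$\mu_k\neq0$, the form $dy$ is holomorphic on $C'_k$ and equals
$-\mu_k\,dz/z^2$ on the neck. Stokes' theorem gives
\[
 \beta_k=\int_{C'_k}\dbar\psi\wedge dy=\oint_{|z|=c}\psi\,dy
 =-\mu_k\oint_{|z|=c}\psi\,\frac{dz}{z^2}.
\]
If $\mu_k=0$, integration over the closed torus gives $\beta_k=0$. As $\mu\to0$,
the function $\psi$ tends to $z$ uniformly on $|z|=c$. Consequently
\[
 \beta(\mu)=-2\pi i\,\mu+o(|\mu|).
\]
This map has an isolated zero of degree $+1$ at the origin.
\end{proof}

By the additivity in (V1), this proves \eqref{Dd}, and with it Theorem~\ref{main}.

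%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
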